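\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\COP}{\mathrm{COP}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\IB}{\mathrm{IB}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\push}{\mathrm{push}}

\title{Exact Copositive Reformulations of Optimal Size for \\ Multi-Stage Adjustable Robust Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Xu and Burer showed that a two-stage robust linear program with uncertain right-hand sides is equivalent to a copositive program, provided it has relatively complete recourse. We remove this hypothesis and extend the result to any number of stages. With $T$ recourse stages and dimensions $O(q)$, our program has one copositive constraint, of order $O(q^T)$ for fixed $T$, and two variables besides the first-stage decision. We prove unconditionally that the product of these two sizes is optimal up to a factor depending on $T$. In particular, no reformulation has size polynomial in $T$. When $T$ is part of the input, the problem is EXPTIME-complete for box uncertainty and coNEXPTIME-complete for polyhedral uncertainty. We also answer a question of Xu and Burer by identifying the policies behind their two-stage copositive and semidefinite programs.
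\end{abstract}

\section{Introduction}

In {\em adjustable robust optimization\/} \cite{BGGN}, decisions may react to the uncertain data observed so far. The problem is NP-hard even with two stages \cite{Gus}, and so it is usually approximated, for example by affine \cite{BGGN} or polynomial \cite{BIP} policies. Exact methods include Fourier--Motzkin elimination \cite{ZHS} and, for stagewise independent uncertainty, dual dynamic programming \cite{GTW}. Xu and Burer \cite{XB} and Hanasusanto and Kuhn \cite{HK} found that the two-stage problem also has an exact {\em copositive\/} reformulation of polynomial size. Such a reformulation places all of the difficulty in one convex cone, and inner approximations of that cone give tractable bounds.

We study the multi-stage problem
\begin{equation}\tag{$RLP$}\label{rlp}
\begin{array}{lll}
v^* := & \inf\limits_{x,\,y(\cdot)} & c^\top x+\sup\limits_{u\in\U} d^\top y(u)\\
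& \text{s.t.} & Ax+By(u)\ge Fu \quad \forall\, u\in\U\\
& & x\in\X,\quad y(\cdot)\text{ nonanticipative}.
\end{array}
\end{equation}
There are $m$ inequalities and $T$ recourse stages, so that $T=1$ is the problem of \cite{XB}. The uncertain vector is $u=(1,\xi_1,\ldots,\xi_T)\in\RR^k$, where the block $\xi_t$, possibly empty, is revealed at stage $t$. The recourse is $y=(y_1,\ldots,y_T)\in\RR^n$ with $y_t\in\RR^{n_t}$. A policy $y(\cdot)$ is {\em nonanticipative\/} if each $y_t$ depends only on $\xi_1,\ldots,\xi_t$. We put $F(x):=F-Axe_1^\top$ and let $\pi(x)\in[-\infty,\infty]$ be the optimal worst-case recourse cost for fixed $x$. Thus $v^*=\inf_{x\in\X}c^\top x+\pi(x)$. The reformulation needs a single assumption.

\begin{assumption}\label{a1}
The set $\U$ is nonempty, convex, and compact.
\end{assumption}

\noindent In particular, $\U$ may couple the stages, and the recourse problem may be infeasible or unbounded.

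In Section \ref{sec:cop}, we prove our main result, Theorem \ref{thm:main}: problem (\ref{rlp}) is equivalent to a copositive program of order at most $(k+m+1)\prod_{t<T}(n_t+1)$. Section \ref{sec:pol} shows that every feasible point of the two-stage program of \cite{XB} defines a policy through a linear complementarity problem. Section \ref{sec:aff} derives semidefinite bounds that are never worse than the multi-stage affine policy. One would hope for a reformulation whose size is polynomial in $T$ as well. The examples of Section \ref{sec:ex} show that none exists and that our size is optimal for each fixed $T$. They also determine the complexity of (\ref{rlp}). Section \ref{sec:fut} lists what remains open.

Three papers are closest to ours. Theorem 1 of \cite{XB} treats $T=1$ under relatively complete recourse and uses a precomputed bound on the dual vertices. Without that hypothesis, \cite{XB} obtains an upper bound on $v^*$. The reformulation in \cite{HK} also has two stages. It is exact under complete recourse and is otherwise replaced by a sequence of approximating programs. Xu and Hanasusanto \cite{XH} allow many stages and need no recourse hypothesis, but their copositive programs represent the restrictions of the problem to prescribed classes of decision rules. We know of no earlier exact copositive reformulation of polynomial size for any $T\ge2$. Sampled scenario trees give probabilistic guarantees \cite{MBDT}, whereas our trees are chosen by the adversary and are exact.

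Regarding complexity, the two-stage problem is coNP-complete \cite{Gus,PKGH}, and multi-stage problems with discrete decisions are classified in \cite{GLW,GJOW}. With box uncertainty, feasibility of (\ref{rlp}) is known as {\em quantified linear programming\/} \cite{Sub}, and to our knowledge its complexity has been open. Membership in PSPACE is asserted in \cite{LMW}. By Theorem \ref{thm:cx}, this would imply PSPACE $=$ EXPTIME. The obstacle is that optimal values can require exponentially many bits.

\subsection{Notation, terminology, and background}

We write $e_j$ for a standard basis vector, $\Delta_q$ for the unit simplex in $\RR^q$, and $\Diag(\cdot,\cdot)$ for a block-diagonal matrix. For a cone $\K$, the dual cone is $\K^*$, and $\COP(\K)$ is the set of symmetric matrices $M$ with $z^\top Mz\ge0$ for all $z\in\K$. The closed convex cone generated by $\U$ is $\widehat\U:=\{su:s\ge0,\ u\in\U\}$.

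A {\em history\/} at stage $t$ is an initial segment $(1,\xi_1,\ldots,\xi_t)$ of a point of $\U$. The set of these is $H_t$, so $H_0=\{1\}$ and $H_T=\U$. We abbreviate $y_{[t]}:=(y_1,\ldots,y_t)$. For a relation $\R\subseteq\RR^s\times\RR^s$, the power $\R^i$ consists of the pairs joined by a path of exactly $i$ steps of $\R$. It is convex if $\R$ is.

We use Hoffman's bound \cite{Hof}: for each matrix $C$ there is a constant $\kappa$ such that the distance from any $y$ to a nonempty polyhedron $\{y':Cy'\ge b\}$ is at most $\kappa\|(b-Cy)_+\|$.

\section{A Copositive Reformulation}\label{sec:cop}

We first treat two stages and then reduce the general case to that one.

\subsection{Two stages}

Let $T=1$. As in \cite{XB}, let $g_1$ be the first basis vector of $\RR^{k+m}$, and define
\[
E:=\begin{pmatrix}-de_1^\top & B^\top\end{pmatrix},\qquad
G(x):=\begin{pmatrix}0&F(x)^\top\\F(x)&0\end{pmatrix}.
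\]
We attach a single multiplier $\mu$ to the equation $Ez=0$, a device used for quadratic programs in \cite{AKK}:
\[
M(x,\lambda,\mu):=\lambda g_1g_1^\top-\tfrac12G(x)+\mu E^\top E .
\]
For $z=(u,w)$ with $u\in\U$, we have
\begin{equation}\label{form}
z^\top M(x,\lambda,\mu)z=\lambda-w^\top F(x)u+\mu\|B^\top w-d\|^2 .
\end{equation}
For $u=0$ the form equals $\mu\|B^\top w\|^2$. Hence, when $\mu\ge0$, the matrix lies in $\COP(\widehat\U\times\RR^m_+)$ exactly when (\ref{form}) is nonnegative on $\U\times\RR^m_+$.

The argument of \cite{XB} bounds the dual vector $w$, which is where relatively complete recourse enters. We bound the primal vector $y$ instead, and this is always possible.

\begin{proposition}\label{prop:two}
Let $T=1$. For every $x$,
\[
\pi(x)=\inf\{\lambda:\ M(x,\lambda,\mu)\in\COP(\widehat\U\times\RR^m_+)\text{ for some }\mu\ge0\}.
\]
\end{proposition}

\begin{proof}
Let $(\lambda,\mu)$ be feasible, and suppose that for some $u\in\U$ no $y$ satisfies $By\ge F(x)u$ and $d^\top y\le\lambda$. By Farkas' lemma, there is $(w,s)\ge0$ with $B^\top w=sd$ and $w^\top F(x)u>s\lambda$. If $s>0$, then (\ref{form}) is negative at $w/s$. If $s=0$, it is negative at large multiples of $w$. Both cases contradict feasibility, so $\pi(x)\le\lambda$.

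Now let $\pi(x)<\lambda'<\lambda$. The polyhedra $\{y:By\ge F(x)u,\ d^\top y\le\lambda'\}$, $u\in\U$, are nonempty and have bounded right-hand sides. By Hoffman's bound, each contains a point $y(u)$ with $\|y(u)\|\le r$, where $r$ does not depend on $u$. For $w\ge0$ and $\mu>0$,
\[
w^\top F(x)u\le w^\top By(u)=d^\top y(u)+(B^\top w-d)^\top y(u)
\le\lambda'+\frac{r^2}{4\mu}+\mu\|B^\top w-d\|^2 .
\]
So (\ref{form}) is nonnegative once $r^2/(4\mu)\le\lambda-\lambda'$.
\end{proof}

The infimum need not be attained. For the recourse problem $\min\{y:y\ge1\}$, for example, the best $\lambda$ for a given $\mu$ is $1+1/(4\mu)$.

\subsection{Any number of stages}

Consider the rooted tree in which the root has depth $1$ and each node of depth $t<T$ has $n_t+1$ children. Its leaves have depth $T$, and their number is
\[
L:=\prod_{t=1}^{T-1}(n_t+1).
\]
Give each node $\nu$ of depth $t$ its own copies $\xi_\nu$ of $\xi_t$ and $y_\nu$ of $y_t$, and collect them as $\bar u=(1,(\xi_\nu)_\nu)$ and $\bar y=(y_\nu)_\nu$. For a leaf $\ell$, let $u^\ell\in\RR^k$ and $y^\ell\in\RR^n$ be the subvectors read along the path to $\ell$, where $u^\ell$ includes the first coordinate of $\bar u$. We call $\bar u$ a {\em tree scenario\/} if $u^\ell\in\U$ for every leaf $\ell$.

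The next lemma says that revealing an entire tree scenario in advance gives the decision maker no advantage. It is a statement of Helly type. The proof tracks supports through a block form of Fourier--Motzkin elimination; compare \cite{ZHS}.

\begin{lemma}\label{lem:tree}
Let $C$ be a matrix with $n$ columns, and let $b(\cdot)$ be a bounded map on $\U$. There is a nonanticipative policy with $Cy(u)\ge b(u)$ for all $u\in\U$ if and only if, for every tree scenario $\bar u$, some $\bar y$ satisfies $Cy^\ell\ge b(u^\ell)$ for all leaves $\ell$.
\end{lemma}

\begin{proof}
For necessity, evaluate the policy at the nodes of the tree.

For sufficiency, we construct matrices $C_t$ acting on $y_{[t]}$ and bounded maps $b_t$ on $H_t$, starting from $C_T=C$ and $b_T=b$. Write $C_t=(C_t'\ \ C_t'')$, where $C_t''$ consists of the $n_t$ columns for $y_t$. The cone $\{p\ge0:p^\top C_t''=0\}$ is generated by its finitely many extreme rays, each of which has at most $n_t+1$ nonzero entries. Let these be the rows of $P_t$, using one zero row if the cone is trivial. Define
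\[
C_{t-1}:=P_tC_t',\qquad b_{t-1}(h):=\sup\{P_tb_t(h'):h'\in H_t\text{ extends }h\},
\]
with the supremum taken entrywise. We read $C_0y_{[0]}$ as $0$.

Suppose that $C_{t-1}y_{[t-1]}\ge b_{t-1}(h)$ and that $h'\in H_t$ extends $h$. Then $P_t(b_t(h')-C_t'y_{[t-1]})\le0$, and Farkas' lemma gives $y_t$ with $C_ty_{[t]}\ge b_t(h')$. A policy can therefore be built stage by stage, provided that $b_0\le0$.

To prove $b_0\le0$, we establish the following claim by backward induction on $t$. {\em Let $h\in H_t$, let $p^\top$ be a row of $P_t$, and let $\gamma<p^\top b_t(h)$. Then the subtree below a depth-$t$ node with history $h$ can be filled with continuations of $h$ so that the constraints at its leaves imply $p^\top C_ty_{[t]}\ge\gamma$.} Here $y_{[t]}$ is read along the path to that node.

For $t=T$, combine the constraints at the node with weights $p$. Let $t<T$. For each $i$ in the support of $p$, choose $\gamma_i<b_t(h)_i$ so that $\sum_ip_i\gamma_i\ge\gamma$. Then choose an extension $h_i\in H_{t+1}$ of $h$ with $\gamma_i<(P_{t+1}b_{t+1}(h_i))_i$. There are at most $n_t+1$ such indices, so each can be given its own child. Apply the induction hypothesis at that child, with history $h_i$ and row $i$ of $P_{t+1}$. The leaves below it then imply
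\[
(C_ty_{[t]})_i=(P_{t+1}C_{t+1}y_{[t+1]})_i\ge\gamma_i .
\]
Fill any unused children with arbitrary continuations. Summing with weights $p_i$ proves the claim.

If $b_0$ had a positive entry, there would be $h\in H_1$, a row $p^\top$ of $P_1$, and $\gamma$ with $0<\gamma<p^\top b_1(h)$. The claim would give a tree scenario whose constraints imply $0=p^\top C_1y_1\ge\gamma$. That system has no solution, contrary to the hypothesis.
\end{proof}

Now consider the {\em two-stage\/} problem whose uncertainty set consists of all tree scenarios and whose recourse problem is
\begin{equation}\label{tree}
\min_{\bar y,\,\theta}\ \{\theta:\ By^\ell\ge F(x)u^\ell,\ \ \theta-d^\top y^\ell\ge0\ \text{ for all leaves }\ell\}.
\end{equation}
This is an instance of (\ref{rlp}) with $T=1$, and it satisfies Assumption \ref{a1}. We mark its data with bars. It has $\bar m=L(m+1)$ inequalities and $\bar k\le Lk$ uncertain coordinates. Its cone $\widehat\U\times\RR^m_+$ becomes
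\[
\bar\K:=\{\bar u\in\RR^{\bar k}:u^\ell\in\widehat\U\text{ for all leaves }\ell\}\times\RR_+^{\bar m}.
\]
Thus $\bar\K$ is polyhedral, second-order-cone representable, or semidefinite representable whenever $\widehat\U$ is.

\begin{theorem}\label{thm:main}
Under Assumption \ref{a1}, for every $T\ge1$,
\begin{equation}\tag{$\overline{RLP}$}\label{cop}
\begin{array}{lll}
v^*= & \inf\limits_{x,\lambda,\mu} & c^\top x+\lambda\\
& \text{\rm s.t.} & x\in\X,\quad \mu\ge0,\quad \lambda g_1g_1^\top-\tfrac12\bar G(x)+\mu\bar E^\top\bar E\in\COP(\bar\K).
\end{array}
\end{equation}
The matrix has order at most $L(k+m+1)$. For each fixed $x$, the infimum of the feasible $\lambda$ is $\pi(x)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:tree} to the system $By\ge F(x)u$, $-d^\top y\ge-\lambda$. It shows that a feasible policy of worst-case cost at most $\lambda$ exists exactly when (\ref{tree}) has a solution with $\theta\le\lambda$ for every tree scenario. Hence $\pi(x)=\bar\pi(x)$. Now apply Proposition \ref{prop:two} to (\ref{tree}).
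\end{proof}

\section{Copositive Policies}\label{sec:pol}

Xu and Burer ask whether their approach amounts to a class of policies, and how to obtain a policy from its semidefinite approximation \cite[Section 6]{XB}. We answer both questions in their setting, $T=1$. In this section and the next we add the following assumption.

\begin{assumption}\label{a2}
There is $w_0\ge0$ with $B^\top w_0=d$.
\end{assumption}

\noindent This holds whenever $v^*$ is finite. Otherwise some $\tau$ has $B\tau\ge0$ and $d^\top\tau<0$, and its multiples can be added to any feasible policy.

The program of \cite{XB} has a matrix multiplier $\Lambda$, which we split as $\Lambda^\top=(Y\ \ V)$ with $Y\in\RR^{n\times k}$ and $V\in\RR^{n\times m}$. Without the term that bounds $w$, its constraint matrix is
\[
Q(x,\lambda,Y,V):=\lambda g_1g_1^\top-\tfrac12G(x)+\tfrac12(E^\top\Lambda^\top+\Lambda E).
\]
Given a symmetric, entrywise nonnegative matrix $\Gamma$, define a {\em complementarity policy\/} by
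\begin{equation}\label{lcp}
y(u)=Yu+Vw,\qquad\text{where}\qquad 0\le w\ \perp\ B(Yu+Vw)-F(x)u-\Gamma w\ge0 .
\end{equation}
When $\Gamma=0$, this is an affine policy plus a correction $Vw$, and $w$ is supported on the constraints that are tight after the correction. Affine policies are the case $V=0$.

We use the following existence theorem \cite[Theorem 3.8.6]{CPS}. Let $K$ be a square matrix with $w^\top Kw\ge0$ for all $w\ge0$. Suppose that $f^\top w\ge0$ whenever $w\ge0$, $Kw\ge0$, and $w^\top Kw=0$. Then $0\le w\perp f+Kw\ge0$ has a solution.

\begin{theorem}\label{thm:pol}
Let $T=1$, and suppose that $Q(x,\lambda,Y,V)-\Diag(0,\Gamma)\in\COP(\widehat\U\times\RR^m_+)$. Then (\ref{lcp}) is solvable for every $u\in\U$, and every solution satisfies $By(u)\ge F(x)u$ and $d^\top y(u)\le\lambda$.
\end{theorem}

\begin{proof}
Fix $u\in\U$, and put $K:=BV-\Gamma$ and $f:=(BY-F(x))u$. Copositivity at $(0,w)$ gives $w^\top Kw\ge0$ for all $w\ge0$. Copositivity at $(u,w)$ gives
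\begin{equation}\label{cert}
\lambda-d^\top(Yu+Vw)+w^\top(f+Kw)\ge0\qquad\forall\,w\ge0 .
\end{equation}
Suppose that $w\ge0$, $Kw\ge0$, and $w^\top Kw=0$. Then $BVw\ge\Gamma w\ge0$. Applying (\ref{cert}) to large multiples of $w$ yields
\[
f^\top w\ge d^\top Vw=w_0^\top BVw\ge0 .
\]
Hence (\ref{lcp}) is solvable. At any solution, $By(u)-F(x)u\ge\Gamma w\ge0$, and (\ref{cert}) reduces to $d^\top y(u)\le\lambda$.
\end{proof}

With $\Gamma=0$, every feasible point of the copositive program thus defines a complementarity policy of cost at most $\lambda$. The choice $\Lambda=\mu E^\top$ gives $Q=M(x,\lambda,\mu)$. By Proposition \ref{prop:two}, the program of \cite{XB} is therefore exact without its recourse hypothesis and without its bounding term, and complementarity policies achieve every cost above $\pi(x)$.

\section{Improving the Affine Policy}\label{sec:aff}

For $T=1$, the inner approximation $\IA\subseteq\COP(\widehat\U\times\RR^m_+)$ of \cite{XB} consists of the symmetric block matrices $S$ such that
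\[
S_{11}=e_1\alpha^\top+\alpha e_1^\top\text{ with }\alpha\in\widehat\U^*,\qquad
\text{the rows of }S_{21}\text{ lie in }\widehat\U^*,\qquad S_{22}\ge0 .
\]
Their semidefinite cone consists of the sums $S+P+\Diag(R,0)$, where $S\in\IA$, $P\succeq0$, and $R$ ranges over a tractable subcone of $\COP(\widehat\U)$.

If $Q$ is such a sum, Theorem \ref{thm:pol} applies with $\Gamma=S_{22}$. The symmetric part of $BV-\Gamma$ is then $P_{22}\succeq0$. So (\ref{lcp}) is a monotone complementarity problem, which can be solved by convex quadratic programming. This is the policy encoded by the semidefinite solution.

For general $T$, form $\bar Q$ and $\IA$ from the data of (\ref{tree}), and let $\IB$ be any cone with $\IA\subseteq\IB\subseteq\COP(\bar\K)$. Define
\[
v^*_{\IB}:=\inf\{c^\top x+\lambda:\ x\in\X,\ \bar Q(x,\lambda,\bar Y,\bar V)\in\IB\}.
\]
Let $v^*_{\Aff}$ be the value of (\ref{rlp}) when each $y_t$ is required to be affine in $\xi_1,\ldots,\xi_t$.

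\begin{corollary}
For every $T\ge1$, we have $v^*\le v^*_{\IB}\le v^*_{\Aff}$.
\end{corollary}

\begin{proof}
Problem (\ref{tree}) satisfies Assumption \ref{a2}: at each leaf, use the multipliers $w_0/L$ and $1/L$. Theorem \ref{thm:pol} and the identity $\pi=\bar\pi$ give the first inequality.

For the second, take a feasible affine policy of worst-case cost $\lambda$. Evaluating it at the nodes and setting $\theta=\lambda$ gives a feasible affine policy $\bar Y\bar u$ for (\ref{tree}), with the same cost. For $\bar V=0$, the quadratic form of $\bar Q$ is
\[
\bar u_1(\lambda e_1-\bar Y^\top\bar d)^\top\bar u+w^\top(\bar B\bar Y-\bar F(x))\bar u .
\]
The vector $\lambda e_1-\bar Y^\top\bar d$ and the rows of $\bar B\bar Y-\bar F(x)$ are nonnegative on all tree scenarios. Hence $\bar Q\in\IA$.
\end{proof}

\noindent For fixed $T$ and polyhedral $\X$ and $\U$, the semidefinite cone above gives a program of polynomial size.

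\section{Examples}\label{sec:ex}

We now show that the growth of $L$ in Theorem \ref{thm:main} cannot be avoided. The examples use $T$ stages to express a chain of $q^T$ linear constraints.

\subsection{Long chains in few stages}

Let $\R\subseteq[0,1]^s\times[0,1]^s$ be a polytope, and let $q\ge2$. At stage $t$, the decision maker chooses points $z_{t,0},\ldots,z_{t,q}\in[0,1]^s$. Nothing is observed at stage $1$. At each stage $t\ge2$, an arbitrary $\xi_t\in\Delta_q$ is observed. The constraints are
\begin{equation}\label{chain}
\begin{array}{ll}
(z_{1,0},z_{1,q})=(a,b),\\[2pt]
\|(z_{t,0},z_{t,q})-(z_{t-1,j-1},z_{t-1,j})\|_\infty\le1-\xi_{t,j} & \quad 2\le t\le T,\ \ 1\le j\le q,\\[2pt]
(z_{T,j-1},z_{T,j})\in\R & \quad 1\le j\le q.
\end{array}
\end{equation}
These are linear, with uncertainty only on the right-hand side. If $\R$ is given as a projection, its auxiliary variables are added at stage $T$. The idea is Savitch's recursion \cite{Sav}: the decision maker subdivides a path, and the adversary picks a piece to inspect. Convexity takes care of fractional picks.

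\begin{lemma}\label{lem:chain}
System (\ref{chain}) admits a nonanticipative policy if and only if $(a,b)\in\R^{q^T}$.
\end{lemma}

\begin{proof}
Call a stage-$t$ decision {\em good\/} if its $q$ consecutive pairs lie in $\R^{q^{T-t}}$. A pair is the pair of endpoints of some good stage-$t$ decision exactly when it lies in $\R^{q^{T-t+1}}$.

Let $(a,b)\in\R^{q^T}$, and begin with a good decision. If the decision at stage $t-1$ is good, then the average of its pairs with weights $\xi_t$ lies in the convex set $\R^{q^{T-t+1}}$. This average is within $1-\xi_{t,j}$ of the $j$th pair, for every $j$. Use it as the endpoints of a good decision at stage $t$. At stage $T$, goodness is the last line of (\ref{chain}).

Conversely, the observation $\xi_t=e_j$ forces the endpoints at stage $t$ to equal the $j$th pair of stage $t-1$. By backward induction, every decision of a feasible policy is good. Hence $(a,b)\in\R^{q^T}$.
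\end{proof}

\subsection{A lower bound on size}

Take $s=2$ and
\[
\R:=\{((a,r),(a',r'))\in[0,1]^4:\ a'\le2a,\ \ a'\le2-2a,\ \ 4r\le a'+r'\}.
\]
This encodes the tent-map approximation of a parabola \cite{Yar}. Iterated tent maps also underlie the lower bounds for quantifier elimination in \cite{BD}. In (\ref{chain}), replace the first line by the requirements that $z_{1,0}=(x,r)$ and that the second coordinate of $z_{1,q}$ be zero. Here $x\in[0,1]$ is the first-stage decision, and the recourse cost is $-r$. Let $\pi_{q,T}(x)$ be the optimal recourse cost. The instance has $n_t=2q+2$ and $k+m=O(Tq)$.

\begin{lemma}\label{lem:pieces}
On $[0,1]$, the function $\pi_{q,T}$ is piecewise linear with $2^{q^T}$ distinct slopes.
\end{lemma}

\begin{proof}
Let $f_i(a)$ be the largest $r$ such that a path of $i$ steps leads from $(a,r)$ to a point with second coordinate zero. By Lemma \ref{lem:chain}, $\pi_{q,T}=-f_{q^T}$. With $g(a):=\min\{2a,2-2a\}$, we have $f_0=0$ and
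\[
f_i(a)=\tfrac14\max\{a'+f_{i-1}(a'):0\le a'\le g(a)\}.
\]
We claim that $f_i$ is the piecewise linear interpolant of $a(1-a)$ at the multiples of $2^{-i}$. This holds for $i=0$. If it holds for $i-1$, then $a'+f_{i-1}(a')$ interpolates the increasing function $2a'-a'^2$, so the maximum is attained at $a'=g(a)$. The map $g$ sends each interval of the grid $2^{-i}\mathbb{Z}\cap[0,1]$ affinely onto an interval of the next coarser grid. Also $\frac14(2g(a)-g(a)^2)=a(1-a)$. This proves the claim, and strict concavity of $a(1-a)$ makes the $2^i$ slopes distinct.
\end{proof}

A {\em copositive representation of size $(p,N)$\/} of a function $\pi$ on $[0,1]$ is an identity
\[
\pi(x)=\inf\{\lambda:\ M(x,\lambda,\eta)\in\COP(\K)\text{ for some }\eta\}\qquad\forall\,x\in[0,1]
\]
of the following kind. The matrix $M$ is affine in the $p$ scalar variables $(x,\lambda,\eta)$. The cone $\K$ is a coordinate projection of a set defined by at most $N$ inequalities of degree at most two in at most $N$ variables. All coefficients may be arbitrary real numbers. This allows $\K$ to be described by linear, second-order-cone, and semidefinite constraints, the last by writing a matrix as $ZZ^\top$. Several copositive, semidefinite, or linear constraints on $(x,\lambda,\eta)$ can be merged into one block-diagonal constraint.

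Theorem \ref{thm:main} represents $\pi_{q,T}$ with $p=3$ and $N=O(Tq(2q+3)^{T-1})$. For fixed $T$, this is $pN=O(q^T)$.

\begin{theorem}\label{thm:size}
There is an absolute constant $\kappa>0$ such that, for all $q\ge2$ and $T\ge1$, every copositive representation of $\pi_{q,T}$ has $pN\ge\kappa q^T$.
\end{theorem}

The proof follows the method used for semidefinite lifts in \cite{GPT}. It relies on Renegar's theorem \cite[Theorem 1.2]{Ren}, in the following special case. Suppose that a subset of $\RR^2$ is defined by a formula with two quantifier blocks, of at most $j_1\ge 1$ and $j_2\ge 1$ variables, involving two real polynomials of degree at most four. Then it is a Boolean combination of sign conditions on $2^{O(j_1j_2)}$ polynomials of degree $2^{O(j_1j_2)}$.

\begin{proof}
Let $h_j(z)\ge0$ be the inequalities describing $\K$, and put $h(z,\sigma):=\sum_j(h_j(z)-\sigma_j^2)^2$. Pad $M$ with zeros for the auxiliary coordinates of $z$. The set $\mathcal S$ of feasible pairs $(x,\lambda)$ is defined by
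\[
\exists\,\eta\ \ \forall\,(z,\sigma):\quad h(z,\sigma)\ne0\ \text{ or }\ z^\top M(x,\lambda,\eta)z\ge0 .
\]
Apply Renegar's theorem with $j_1=p$ and $j_2=2N$, and let $\Phi$ be the product of the nonzero polynomials obtained. Then $\deg\Phi\le2^{O(pN)}$, and membership in $\mathcal S$ is locally constant wherever $\Phi\ne0$.

Each point $(x,\pi_{q,T}(x))$ lies in the closure of $\mathcal S$, and the points directly below it lie outside $\mathcal S$. So $\Phi$ vanishes on the graph of $\pi_{q,T}$. By Lemma \ref{lem:pieces}, it vanishes on $2^{q^T}$ distinct lines. Therefore $\deg\Phi\ge2^{q^T}$.
\end{proof}

For each fixed $T$, the size in Theorem \ref{thm:main} is thus optimal on this family up to a constant factor. For $q=2$, the instances have dimensions $O(T)$, yet every representation has $pN\ge\kappa2^T$.

\subsection{Computational complexity}

Theorem \ref{thm:size} concerns formulations that preserve the function $\pi$. The same ideas also limit reductions that preserve only the answer to a decision problem.

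\begin{theorem}\label{thm:cx}
Let the data of (\ref{rlp}) be rational, with $\X$ and $\U$ given by linear inequalities. Deciding whether $v^*\le0$ is
\begin{enumerate}
\item[(i)] in coNP for every fixed $T$;
\item[(ii)] EXPTIME-complete when $T$ is part of the input and $\U$ is a product of one polytope per stage, with hardness already for boxes;
\item[(iii)] coNEXPTIME-complete when $T$ is part of the input and $\U$ is a general polytope.
\end{enumerate}
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

\noindent Since the two-stage problem is coNP-hard \cite{Gus,PKGH}, any fixed number of stages has the same complexity as two. By the time hierarchy theorems, (ii) excludes a polynomial-time algorithm, and (iii) excludes a polynomial-time many-one reduction to any fixed number of stages. Neither conclusion rests on an unproved hypothesis.

\section{Future Directions}\label{sec:fut}

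Three questions remain. First, we have kept $B$ and $d$ certain. If they depend on $u$, then (\ref{tree}) has an uncertain recourse matrix, and Proposition \ref{prop:two} does not apply. Second, for $T\ge2$ the bound $v^*_{\IB}$ certifies that a good nonanticipative policy exists, but we do not know how to evaluate such a policy in polynomial time. Third, Theorem \ref{thm:size} bounds the product $pN$. It would be useful to know how far the order $N$ can be reduced by allowing many variables.

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:cx}: membership}

Treat $x$ as an additional initial recourse stage with an empty observation. By Lemma \ref{lem:tree}, $v^*\le0$ holds exactly when (\ref{tree}) has a solution with $\theta\le0$ for every tree scenario. The tree scenarios with this property form a convex set. So if $v^*>0$, some vertex of the polytope of tree scenarios lacks the property. This vertex has encoding length polynomial in that of (\ref{tree}), and it can be checked by linear programming. The number $L$ is polynomial for fixed $T$ and is always at most $2^n$. This proves (i) and membership in (iii).

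If $\U$ is a product, we may restrict each $\xi_t$ to the vertices of its polytope. Indeed, given a policy on vertex sequences, write each observed $\xi_t$ as the mean of a distribution on vertices and average the policy over independent draws. The result is nonanticipative and feasible, and it costs no more. The restricted problem is a linear program of exponential size, which proves membership in (ii).

\subsection{Proof of Theorem \ref{thm:cx}: hardness in (ii)}

We reduce from the finite-horizon synchronized-reachability problem, which is EXPTIME-hard by Balaji et al.\ \cite{BKNPS}. An instance consists of rational vectors $P_{ia}\in\Delta_s$, indexed by states $i=1,\ldots,s$ and finitely many actions $a$, together with a standard basis vector $p_0$, a pair $(i_0,a_0)$, and an integer $H\ge1$ in binary. Define
\[
\Psi(p)_i:=\max_aP_{ia}^\top p,\qquad p_j:=\Psi(p_{j-1}),\qquad\sigma_0:=P_{i_0a_0}.
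\]
The question is whether $a_0$ is an optimal first action, that is, whether $\sigma_0^\top p_{H-1}\ge(p_H)_{i_0}$.

Consider the polytopes
\begin{align*}
\R_1&:=\{(p,p')\in[0,1]^{2s}:\ p'_i\ge P_{ia}^\top p\ \ \forall\,i,a\},\\
\R_2&:=\Big\{(\sigma,\sigma')\in\Delta_s\times\Delta_s:\ \exists\,\rho\ge0\text{ with }\sigma_i=\sum_a\rho_{ia}\ \ \forall\, i,\ \ \sigma'=\sum_{i,a}\rho_{ia}P_{ia}\Big\}.
\end{align*}
The map $\Psi$ is monotone and sends $[0,1]^s$ into itself. Hence
\[
\min\{p_{i_0}:(p_0,p)\in\R_1^H\}=(p_H)_{i_0}.
\]
For fixed $\sigma\in\Delta_s$ and $p$, the maximum of $p^\top\sigma'$ over $(\sigma,\sigma')\in\R_2$ is $\sigma^\top\Psi(p)$. By induction,
\[
\max\{p_0^\top\sigma:(\sigma_0,\sigma)\in\R_2^{H-1}\}=\sigma_0^\top p_{H-1}.
\]
So the answer is yes exactly when the minimum of $p_{i_0}-p_0^\top\sigma$ under these two chain constraints is at most zero.

Split each chain into pieces whose lengths are the powers of two in the binary expansion of its length. Let the endpoints of all pieces be stage-$1$ decisions. Impose a piece of length one directly, and impose each longer piece by its own copy of (\ref{chain}) with $q=2$. By Lemma \ref{lem:chain}, this instance of (\ref{rlp}) has the required value, and its size is polynomial. Since $\Delta_2$ is parametrized by an interval, $\U$ is a box. \qed

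\subsection{Proof of Theorem \ref{thm:cx}: hardness in (iii)}

Here the adversary exhibits a long computation, and the decision maker forces both halves of every subdivision to be valid.

\medskip\noindent{\em Encoding a machine.}
Fix a nondeterministic Turing machine with one two-way infinite tape that accepts a given NEXPTIME language in exponential time. Let its alphabet be $\{0,\ldots,g-1\}$, with blank $0$. Assume that each step moves the head, and that the accepting state always has a move and is never left. Identify the states with distinct rationals in $[0,1]$.

In the manner of \cite{KCG}, encode a sequence of symbols by $\sum_{i\ge1}\sigma_i(2g)^{-i}\in[0,\frac12]$, and put $\push(\sigma,\alpha):=(\sigma+\alpha)/(2g)$. A configuration is a point $(\omega,\alpha,\beta)\in[0,1]^3$. Here $\omega$ is the state, $\alpha$ encodes the cells to the left of the head, nearest first, and $\beta$ encodes the remaining cells.

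Consider a transition from $\omega$ to $\omega'$ that reads $\sigma$ and writes $\sigma'$. If it moves right, associate with it the polytope of pairs
\[
\big((\omega,\alpha,\push(\sigma,\beta)),\ (\omega',\push(\sigma',\alpha),\beta)\big),\qquad\alpha,\beta\in[0,\tfrac12].
\]
If it moves left, associate with it, for each symbol $\sigma''$, the polytope of pairs
\[
\big((\omega,\push(\sigma'',\alpha),\push(\sigma,\beta)),\ (\omega',\alpha,\push(\sigma'',\push(\sigma',\beta)))\big),\qquad\alpha,\beta\in[0,\tfrac12].
\]
Call these polytopes $\R_j=\{v:D_jv\ge f_j\}$, $j=1,\ldots,J$, and let $\R$ be their union. For $\beta\in[0,\frac12]$, the number $\push(\sigma,\beta)$ determines both $\sigma$ and $\beta$. Hence the $\R$-successors of an encoded configuration are exactly the encodings of its successors. Let $a^*$ encode the initial configuration. For a suitable $T$, polynomial in the input length, the input is accepted exactly when a path of $2^{T-1}$ steps of $\R$ leads from $a^*$ to the accepting state.

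\medskip\noindent{\em The instance.}
The observation at stage $t$ consists of $\epsilon_t\in[0,1]$ and three points $a_t,a_t',a_t''\in[0,1]^3$, intended as the start, middle, and end of a path. At stage $T$ it also includes $\gamma\in\Delta_J$. The polytope $\U$ requires that $a_1=a^*$, that the first coordinate of $a_1''$ be the accepting state, and that
\[
\begin{array}{ll}
\|(a_t,a_t'')-(a_{t-1},a_{t-1}')\|_\infty\le\epsilon_t & \quad 2\le t\le T,\\[2pt]
\|(a_t,a_t'')-(a_{t-1}',a_{t-1}'')\|_\infty\le1-\epsilon_t & \quad 2\le t\le T,\\[2pt]
D_j(a_T,a_T'')\ge f_j-K(1-\gamma_j)\mathbf 1 & \quad 1\le j\le J.
\end{array}
\]
The constant $K$ is large enough that the $j$th system in the last line holds throughout the cube when $\gamma_j=0$. At each stage $t<T$, the decision maker chooses $y_t\in\RR$, a prediction of $\epsilon_{t+1}$. The cost is
\[
\sum_{t=1}^{T-1}\big(|y_t-\epsilon_{t+1}|-\tfrac12\big)+\max_j\gamma_j-1 .
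\]
Epigraph variables at stage $T$ put this in the form (\ref{rlp}).

If the input is accepted, fix an accepting path. Call a history {\em honest\/} if it repeatedly halves this path, with each $\epsilon_t\in\{0,1\}$ selecting a half and with $\gamma=e_j$ for a polytope $\R_j$ containing the final step. The unused entries $\epsilon_1$ and $a_T'$ are arbitrary. Complete honest histories lie in $\U$. So if $\U$ is empty, which can be tested in polynomial time, the input is rejected and we output a fixed instance with $v^*\le0$. Assume from now on that $\U\ne\emptyset$.

\medskip\noindent{\em Its value.}
By dynamic programming, $v^*=\sup_{h\in H_1}\phi_1(h)$, where $\phi_T:=\max_j\gamma_j-1$ and
\[
\phi_t(h):=\inf_{y\in\RR}\ \sup\big\{|y-\epsilon_{t+1}|-\tfrac12+\phi_{t+1}(h'):\ h'\in H_{t+1}\text{ extends }h\big\}.
\]
Each $H_t$ is compact, so by induction each $\phi_t$ is finite and upper semicontinuous. In particular, the supremum defining $v^*$ is attained. The choice $y=\frac12$ shows that $\phi_t\le0$.

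For $t<T$, we claim that $\phi_t(h)=0$ exactly when $h$ has two extensions with $\phi_{t+1}=0$, one having $\epsilon_{t+1}=0$ and the other having $\epsilon_{t+1}=1$. Sufficiency follows from $\max\{|y|,|y-1|\}\ge\frac12$. For necessity, suppose by symmetry that there is no such extension with $\epsilon_{t+1}=1$. By compactness and upper semicontinuity, there is $\delta\in(0,1)$ such that every extension with $\epsilon_{t+1}\ge1-\delta$ has $\phi_{t+1}<-\delta$. Take $y=(1-\delta)/2$. If $\epsilon_{t+1}\le1-\delta$, then $|y-\epsilon_{t+1}|-\frac12\le-\delta/2$. Otherwise $|y-\epsilon_{t+1}|-\frac12\le\delta/2$ and $\phi_{t+1}<-\delta$. Hence $\phi_t(h)\le-\delta/2$, which proves the claim.

Now $\phi_T=0$ forces $\gamma$ to be a vertex, and then $(a_T,a_T'')\in\R$. By the claim and backward induction, $\phi_t(h)=0$ implies $(a_t,a_t'')\in\R^{2^{T-t}}$. The claim also shows that every honest history has $\phi_t=0$. Therefore $v^*=0$ if the input is accepted, and $v^*<0$ if it is rejected.

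\medskip\noindent{\em Shifting the threshold.}
The value of (\ref{tree}) is a finite convex function of the tree scenario. So $v^*$ is the value of this linear program at a vertex of the polytope of tree scenarios. It follows that $v^*$ is rational with at most $2^I$ bits, where $I$ is a fixed polynomial in the input length. Thus $v^*<0$ implies $v^*\le-2^{-2^I}$.

Before the stages above, insert a copy of (\ref{chain}) with $I$ stages, $q=2$, the relation $\{(a,b)\in[0,1]^2:b\ge a/2\}$, and starting point $a=1$. Let the endpoint $b$ be a stage-$1$ decision, and add it to the cost. By Lemma \ref{lem:chain}, the least feasible $b$ is $2^{-2^I}$. The new instance therefore has value $v^*+2^{-2^I}$, which is at most zero exactly when the input is rejected. \qed

\end{document}
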